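# Curves of order d+1 in ℝ^d split into d+2 convex arcs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bárány, Matoušek and Pór proved that a curve in ℝ^d meeting every hyperplane at most d+1 times can be subdivided into at most M(d) convex curves, where M(d) ≤ exp(O(d)). We determine the constant: M(d) = d+2 for every d ≥ 3. We also prove a sharp refinement in terms of the number of inflections, and we determine the corresponding constants for polygonal paths and abstract flip sequences. No smoothness is assumed. The main tool is a Rolle theorem for flip sequences.

## 1. Introduction

A *curve* is a continuous map γ: I → ℝ^d, where I = [α,β] and d ≥ 2. It has *order at most k* if, for every hyperplane h, at most k parameters t satisfy γ(t) ∈ h. (In [1] this is called (≤k)-crossing.) A curve is *convex* if it has order at most d.

Let M(d) be the least number such that, for every curve of order at most d+1, the interval I can be cut into at most M(d) closed intervals on which the curve is convex.

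### Previous results

Bárány, Matoušek and Pór [1] proved M(d) ≤ exp(O(d)). Their argument concerns abstract *flip k-sequences*, and it bounds the number c(k) of blocks in their greedy partitions by

$$c(1)=3,\qquad c(k)\le 1+\frac{4k+10}{k}\,c(k-1).$$

This gives a bound of the form 4^d d^{O(1)}. They also report that the planar constant is 4 and that M(3) ≤ 22. I know of no later improvement.

Curves of order d+1 were studied earlier in the theory of geometric orders. Haupt [3] considered their decomposition into arcs of order d. Scherk [5] showed that a closed differentiable curve of order d+1 in projective d-space has at most d+1 singular points. Such a local bound does not by itself bound M(d), since a locally convex arc need not be convex. These two references are cited for history only; I have not consulted the originals, and nothing below depends on them.

### New results

**Theorem 1.** *M(d) = d+2 for every d ≥ 3.*

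In the plane the answer depends on a convention. Call γ: [a,b] → ℝ^d a *convex loop* if γ(a) = γ(b) and every hyperplane contains γ(t) for at most d values t ∈ [a,b). If convex loops are admitted as pieces, the planar constant is 4, as stated in [1]. If they are not, it is 5 (Section 6). For d ≥ 3 the constant is d+2 under both conventions.

All increasing (d+1)-tuples of a convex curve have the same orientation. An interior parameter t is an *inflection* if, for some ε > 0, the restrictions to [t−ε,t] and [t,t+ε] are convex with opposite orientations. Let p(γ) be the least number of pieces in a subdivision of γ into convex curves and convex loops.

**Theorem 2.** *Let d ≥ 2, and let γ be a curve of order at most d+1 in ℝ^d with s inflections. Then s ≤ d+1 and*

$$p(\gamma)\le 1+\left\lfloor\frac{d+1+s}{2}\right\rfloor\le d+2.$$

*For every d ≥ 2 and every s ∈ {0,…,d+1}, some rational curve attains equality in the first inequality.*

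As in [1], the order of a polygonal path is defined using only hyperplanes that contain no edge.

**Theorem 3.** *Let d ≥ 2. The greedy partition of a flip d-sequence has at most d+2 blocks. A polygonal path in general position in ℝ^d of order at most d+1 can be subdivided into at most d+2 convex paths. Both bounds are attained.*

Section 7 extends the bound to curves that may contain segments, treats closed projective curves, and improves the constant in the Ramsey application of [1].

As in [1], the induction on the dimension fixes the last element of a sequence. The new ingredient is an order relation on tuples that survives this operation. With it, each step of the induction loses one sign change instead of a constant factor.

In all geometric statements we write **r = d+1**.

## 2. A Rolle theorem for flip systems

Let E be a finite linearly ordered set with |E| ≥ r ≥ 1. A *flip system of rank r* assigns a sign χ(X) = ±1 to each r-subset X of E, subject to the following condition:

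> For every (r−1)-set A, the sequence χ(A∪{e}), with e running through E∖A in increasing order, changes sign at most once.

A flip d-sequence in the sense of [1] is a flip system of rank d+1.

For X = {x₁<…<x_r} and Y = {y₁<…<y_r}, write X ≤ Y if x_i ≤ y_i for all i. Equivalently, every initial segment of E contains at least as many elements of X as of Y. This description shows two things. Deleting common elements from X and Y preserves the relation. Also, X ≤ Y whenever Y is obtained from X by replacing elements by larger ones.

Put X⁺ = X∖{min X} and X⁻ = X∖{max X}. For r ≥ 2 define

$$X\prec Y\iff X^+\le Y^-\iff x_{i+1}\le y_i\quad(1\le i<r).$$

For r = 1, let {x} ≺ {y} mean x < y. The relation ≺ is transitive, because Y⁻ ≤ Y⁺. It holds in particular when max X < min Y, which we abbreviate to X < Y.

**Lemma 4 (Rolle step).** *Let χ be a flip system of rank r ≥ 2, and let z = max E. If X ≺ Y and χ(X) ≠ χ(Y), then there is an (r−1)-set A ⊆ E∖{z} such that*

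$$X^+\le A\le Y^-\qquad\text{and}\qquad \chi(A\cup\{z\})=\chi(Y).$$

*Proof.* Write C = X∩Y, X∖Y = {u₁<…<u_q} and Y∖X = {w₁<…<w_q}. Since x₁ < x₂ ≤ y₁ and x_r ≤ y_{r−1} < y_r, we have u₁ = min X and w_q = max Y. Deleting C from both sides of X⁺ ≤ Y⁻ gives

$$u_{j+1}\le w_j\qquad(1\le j<q).$$

Together with u_q ≤ x_r < w_q, this shows that u_j < w_j for every j.

The sets Z_i = C ∪ {w₁,…,w_i} ∪ {u_{i+1},…,u_q} lead from Z₀ = X to Z_q = Y. Choose i with χ(Z_{i−1}) = χ(X) and χ(Z_i) = χ(Y), and put

$$A=C\cup\{w_1,\dots,w_{i-1}\}\cup\{u_{i+1},\dots,u_q\}.$$

The set A arises from X⁺ by replacing u_{j+1} with w_j for j < i. The set Y⁻ arises from A by doing the same for i ≤ j < q. Hence X⁺ ≤ A ≤ Y⁻, and in particular z ∉ A.

Now Z_{i−1} = A∪{u_i} and Z_i = A∪{w_i}, where u_i < w_i ≤ z. The sign sequence of A therefore makes its only change between u_i and w_i. It follows that χ(A∪{z}) = χ(A∪{w_i}) = χ(Y). ∎

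**Theorem 5 (chains).** *Let χ be a flip system of rank r, and let T consist of the r largest elements of E.*

*(a) If X₀ ≺ X₁ ≺ … ≺ X_r have alternating signs, then χ(X_r) = χ(T).*

*(b) Along any ≺-chain, χ changes sign at most r times.*

*Proof.* (a) We use induction on r. For r = 1 the statement is the flip condition for A = ∅.

Let r ≥ 2 and z = max E. Then χ′(A) = χ(A∪{z}) defines a flip system of rank r−1 on E∖{z}. Lemma 4 gives sets A₁,…,A_r with

$$X_{i-1}^+\le A_i\le X_i^-,\qquad \chi'(A_i)=\chi(X_i).$$

We claim that A_i ≺ A_{i+1}. For r = 2, the element of A_i is at most min X_i and the element of A_{i+1} is at least max X_i, so the claim holds. For r ≥ 3,

$$A_i^+\le (X_i^-)^+=(X_i^+)^-\le A_{i+1}^-.$$

Thus A₁,…,A_r is an alternating chain of r sets in rank r−1. By induction,

$$\chi(X_r)=\chi'(A_r)=\chi'(T\setminus\{z\})=\chi(T).$$

(b) Otherwise, by transitivity, there is an alternating chain X₀ ≺ … ≺ X_{r+1}. Applying (a) to its first r+1 members and to its last r+1 members gives χ(X_r) = χ(T) = χ(X_{r+1}), a contradiction. ∎

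Identify E with {1,…,n}. The *greedy partition* has blocks B_j = {i_{j−1},…,i_j} for j = 1,…,m. Here i₀ = 1, i_m = n, and each i_j is as large as possible subject to all r-subsets of B_j having the same sign.

**Corollary 6.** *For r ≥ 3, the greedy partition has at most r+1 blocks.*

*Proof.* For j < m, the set J_j = B_j ∪ {i_j+1} contains r-sets of both signs. Let X ⊆ J_j and Y ⊆ J_{j+1} be r-sets, and put b = i_j. Since max X ≤ b+1 and min Y ≥ b,

$$x_{l+1}\le b+l+2-r\le b+l-1\le y_l\qquad(1\le l<r).$$

So X ≺ Y.

If m ≥ r+2, we can therefore choose an alternating chain with one set in each of J₁,…,J_{r+1}, and with last sign −χ(T). This contradicts Theorem 5(a). ∎

## 3. Sequences of vectors

Let v map a linearly ordered set into ℝ^r. For X = {x₁<…<x_r} put

$$D(X)=\det\bigl(v(x_1),\dots,v(x_r)\bigr).$$

The *sign of X* is sgn D(X). A finite set E with |E| ≥ r is *generic* if D is nonzero on all its r-subsets.

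A linear functional ℓ *alternates* on t₁<…<t_m if ℓ(v(t_i))ℓ(v(t_{i+1})) < 0 for all i < m. We shall use the condition

**(A)** no linear functional alternates on r+2 points.

For S = {s₁<…<s_{r+1}}, Cramer's rule gives

$$\sum_{i=1}^{r+1}(-1)^iD(S\setminus\{s_i\})\,v(s_i)=0.\tag{1}$$

The next lemma is known; see [1, Lemmas 2.1 and 3.1] and [4, Theorems 1.1 and 1.2]. Part (b) goes back to Gantmacher and Krein. We include the short proof.

**Lemma 7.** *Let E be generic.*

*(a) If (A) holds, then sgn D is a flip system on E.*

*(b) All r-subsets of E have the same sign if and only if no functional alternates on r+1 points of E.*

*Proof.* We first show that if the sign sequence of A = {a₁<…<a_{r−1}} has at least j changes, then some functional alternates on r+j points.

Choose t₀<…<t_j outside A with sgn D(A∪{t_i}) = ε(−1)^{j−i}, where ε = ±1. Let S = A∪{t₀,…,t_j}, and let n(t) be the number of elements of S larger than t. The functional ℓ(y) = det(v(a₁),…,v(a_{r−1}),y) vanishes on v(A) and has sign ε(−1)^{n(t_i)} at v(t_i). The vectors v(a), a ∈ A, are independent. Hence a small perturbation of ℓ has sign ε(−1)^{n(t)} at v(t) for every t ∈ S, as required.

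Taking j = 2 proves (a).

If both signs occur among the r-subsets, they occur on two sets that differ in one element. Taking j = 1 then gives a functional alternating on r+1 points. Conversely, if all signs agree, applying a functional that alternates on S to (1) gives a vanishing sum of nonzero terms of one sign. This is impossible, and (b) follows. ∎

## 4. The upper bound for curves

Let r ≥ 3. Let v: I → ℝ^r∖{0} be continuous and satisfy (A) together with

**(F)** every nonzero functional vanishes at v(t) for only finitely many t.

If γ has order at most d+1, then v = (1,γ) satisfies both conditions, (A) by the intermediate value theorem. A general v represents an arc in ℝP^d. The arc on [a,b] is convex exactly when D is nonzero on all r-subsets of [a,b]. It is a convex loop exactly when v(a) and v(b) are parallel and D is nonzero on all r-subsets of [a,b).

By (F), every nonempty open subinterval contains a point t such that v(t) avoids any given finite union of proper subspaces. Choosing points one at a time gives two facts:

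- Every nondegenerate interval contains an r-set with D ≠ 0.
- Every finite set of at least r parameters can be made generic by an arbitrarily small perturbation, with one prescribed parameter kept fixed.

Small perturbations preserve nonzero signs. So Lemma 7(a) and Theorem 5(b) give:

**(∗)** *If X₀ < X₁ < … < X_m are r-subsets of I with nonzero signs, then their signs change at most r times.*

Call a nondegenerate interval *mixed* if D takes both positive and negative values on its r-subsets, and *pure* otherwise. The *sign* of a pure interval is the sign of the nonzero values of D on it. By continuity, a mixed interval contains r-sets of both signs in its interior.

**Lemma 8.** *An interval [a,b] is pure if and only if the arc on it is convex or a convex loop.*

*Proof.* For a convex arc or loop, D does not vanish on the connected set of increasing r-tuples in (a,b). So [a,b] is pure.

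Conversely, let [a,b] be pure. Let C ⊆ [a,b], with |C| ≤ r, be a minimal set whose vectors are dependent. It suffices to prove that C = {a,b}.

Write Σ_{c∈C} λ_c v(c) = 0, with all λ_c ≠ 0. Since v does not vanish, |C| ≥ 2. Let c < c′ be consecutive elements of C.

Add r+1−|C| ≥ 1 points of [a,b] to C, one at a time, each raising the rank. By (F), each new point can be placed in any prescribed open subinterval. We obtain a set S of r+1 points whose vectors span ℝ^r. Their linear dependence is unique up to a scalar, so the dependence on C is proportional to (1). Purity now gives

$$\operatorname{sgn}(\lambda_c\lambda_{c'})=(-1)^{1+|S\cap(c,c')|}.$$

Suppose [c,c′] ≠ [a,b]. We may put all new points in (c,c′). We may also put one of them outside [c,c′] and the rest in (c,c′). These choices give opposite values for the same sign, a contradiction. Hence c = a and c′ = b, so C = {a,b}. ∎

**Proposition 9.** *The interval I can be subdivided into p pure intervals, where p and the number s of inflections satisfy*

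$$s\le p-1\qquad\text{and}\qquad 2(p-1)-s\le r.$$

*Proof.* For every c ∈ [α,β), some interval [c,c+ε] is pure. Otherwise every (c,c+ε) would contain r-sets of both signs. Choosing such sets from right to left would then contradict (∗).

Put c₀ = α. As long as c_{j−1} < β, let c_j be the largest t for which [c_{j−1},t] is pure. This maximum exists because a mixed interval has both signs in its interior. Let σ_j be the sign of [c_{j−1},c_j].

Suppose c₀,…,c_p have been defined. We choose r-sets from right to left, starting with a set U_p ⊂ (c_{p−1},c_p) of sign σ_p.

Assume U_{j+1} ⊂ (c_j,c_{j+1}) has been chosen, with j ≥ 1. By maximality of c_j, the interval [c_{j−1}, min U_{j+1}] is mixed. Choose W_j in its interior with sign −σ_j. Then choose

$$U_j\subset\bigl(c_{j-1},\ \min\{c_j,\min W_j\}\bigr)$$

with nonzero sign, which must be σ_j. This produces

$$U_1<W_1<U_2<\dots<W_{p-1}<U_p,$$

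with signs σ₁, −σ₁, σ₂, …, −σ_{p−1}, σ_p.

Between U_j and U_{j+1} there is one sign change if σ_j ≠ σ_{j+1}, and there are two otherwise. Let s′ be the number of j < p with σ_j ≠ σ_{j+1}. By (∗),

$$p-1\le 2(p-1)-s'\le r.$$

In particular the construction terminates, say with c_p = β. The inflections are then exactly the points c_j with σ_j ≠ σ_{j+1}, so s = s′. ∎

Proposition 9 gives s ≤ r and p ≤ 1+⌊(r+s)/2⌋. Together with Lemma 8, this proves the upper bounds in Theorem 2, also for arcs in projective space.

## 5. Sharpness

The examples are central projections of the moment curve in ℝ^r. We analyse them using the classical polar form of a polynomial.

Write a monic real polynomial of degree r as

$$P(t)=\sum_{k=0}^r(-1)^k\binom rk m_k\,t^{r-k},\qquad m_0=1.$$

Let L be the linear functional on polynomials in x of degree at most r given by L(x^k) = m_k. Then P(t) = L((t−x)^r). Put

$$v(t)=(t-m_1,\ t^2-m_2,\ \dots,\ t^r-m_r),\qquad F(t_1,\dots,t_r)=L\Bigl(\prod_{i=1}^r(t_i-x)\Bigr).$$

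The coordinates of v form a basis of ker L.

Apply L to the Vandermonde determinant of x,t₁,…,t_r, and then subtract the first column from the others. This gives

$$\det\bigl(v(t_1),\dots,v(t_r)\bigr)=F(t_1,\dots,t_r)\prod_{i<j}(t_j-t_i).\tag{2}$$

Directly from the definition of F,

$$F(t,\dots,t)=P(t),\qquad F(c-h,c+h,c,\dots,c)=P(c)-\frac{h^2P''(c)}{r(r-1)}.\tag{3}$$

Suppose some g ∈ ker L is positive on I. Extend it to a basis g,g₁,…,g_d of ker L, and put γ = (g₁/g,…,g_d/g). The intersections of γ with a hyperplane are zeros of a nonzero polynomial of degree at most r. So γ has order at most d+1.

By (2), the orientation of an increasing r-tuple of γ is sgn F, up to one global sign that we ignore. Since F is symmetric and continuous, we get two consequences:

- An interval J is mixed whenever F takes both signs on J^r.
- A pure interval containing a point t with P(t) ≠ 0 has sign sgn P(t).

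By Proposition 9, every interior point has pure one-sided neighbourhoods. Hence the inflections of γ are exactly the interior points of I at which P changes sign.

**Sharpness in Theorem 2.** Fix 0 ≤ s ≤ r, and let q = ⌊(r−s)/2⌋. Choose a monic polynomial P₀ of degree r with q real double roots and r−2q ∈ {s,s+1} real simple roots. If there are s+1 simple roots, let one of them be the largest root. Translate so that the roots ρ₁,…,ρ_r have sum zero.

Choose I so that it contains exactly the q double roots and s of the simple roots, all in its interior. Since r ≥ 3, the roots are not all zero, and therefore

$$\binom r2m_2=\sum_{i<j}\rho_i\rho_j=-\tfrac12\sum_i\rho_i^2<0.$$

Take disjoint closed intervals J₁,…,J_{s+q} ⊂ I centred at the distinct roots in I. The form F belonging to P₀ takes both signs on each J_i^r. At a simple root, this follows from the first identity in (3). At a double root c, the nearby diagonal values have the sign of P₀″(c), while the second identity in (3) gives the opposite sign.

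Now obtain P from P₀ by replacing each double factor (t−c)² with (t−c)²+η. For small η > 0, we still have m₂ < 0, and F still takes both signs on each J_i^r. We may thus take g = t²−m₂.

The resulting curve has exactly s inflections and has s+q disjoint mixed intervals. By Lemma 8, a subdivision into convex curves and loops needs a cut in the interior of each of these intervals. Hence

$$p(\gamma)\ge 1+s+q=1+\lfloor (r+s)/2\rfloor.$$

This completes the proof of Theorem 2. ∎

The case s = r shows that M(d) ≥ d+2.

**Proof of Theorem 3.** Corollary 6 is the upper bound for flip d-sequences.

For polygonal paths in general position we use two facts from [1]. The orientations of the vertex tuples of a path of order at most d+1 form a flip d-sequence [1, Lemma 3.1]. A path is convex if and only if all these orientations agree [1, Lemma 2.1]. So Corollary 6 also gives the upper bound for paths.

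For sharpness, take the curve above with s = r. In each J_i choose a positive and a negative r-set in the interior, and perturb their union to a generic set. Let π be the polygonal path through the corresponding points of γ, in order.

Consider a hyperplane containing no edge of π. Each vertex on it is a point of γ. Each edge that it crosses in the interior yields an intersection with γ at a parameter strictly between those of the edge's endpoints. Thus π has order at most d+1.

The path π has r disjoint nonconvex subpaths, so it needs at least r+1 = d+2 pieces. For the same reason, its flip sequence has at least d+2 greedy blocks. ∎

## 6. Removing loops: proof of Theorem 1

Let γ have order at most d+1, and put v = (1,γ). By Theorem 2, γ has a subdivision into at most d+2 convex curves and convex loops. If no piece is a loop, we are done. So suppose that the piece on [a,b] is a loop.

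*The dimension d is even.* For a d-set Y ⊂ (a,b), the equality v(a) = v(b) gives

$$D(Y\cup\{b\})=(-1)^dD(\{a\}\cup Y)\ne0.$$

Since [a,b] is pure, d is even. This already proves Theorem 1 for odd d.

*No other pair of distinct parameters has the same image.* Otherwise we could choose d+2 parameters with at most d distinct images. These images lie in a hyperplane, contrary to the order assumption.

By Lemma 8, every pure closed interval other than [a,b] therefore carries a convex curve. In particular, one extra cut inside the loop gives a subdivision into at most d+3 convex curves.

*The tail [α,a] needs at most two pieces.* Suppose not, and apply the construction of Proposition 9 to this tail. It has p ≥ 3, so it gives r-sets X < Y < Z in (α,a) with alternating signs. Perturb them so that E = X∪Y∪Z∪{a} is generic, keeping a fixed.

Apply Lemma 4 to the pairs X,Y and Y,Z, with z = a. We obtain d-sets A,A′ ⊂ (α,a) such that D(A∪{a}) and D(A′∪{a}) have opposite signs. The increasing d-tuples in (α,a) form a connected set, so some d-set A″ ⊂ (α,a) satisfies D(A″∪{a}) = 0.

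A hyperplane therefore contains the images of these d+1 parameters. It also contains γ(b) = γ(a). This makes d+2 intersections, a contradiction.

By reversing the parameter, the tail [b,β] also needs at most two pieces. The loop needs two. So γ splits into at most six convex curves, and 6 ≤ d+2 for d ≥ 4. Together with the lower bound of Section 5, this proves Theorem 1. ∎

**The plane.** If loops are admitted, Theorem 2 gives the constant 4. If they are not, the argument above gives M(2) ≤ 5, and the following example shows equality.

In Section 5 take r = 3 and L(f) = (8f(1)−f(−1))/7. Then P(t) = (8(t−1)³−(t+1)³)/7 has the sign of t−3. The polynomials g = 7(t−1)²+4, t²−1 and t³−t form a basis of ker L. So

$$\delta(t)=\frac{(t^2-1,\ t^3-t)}{7(t-1)^2+4},\qquad -2\le t\le4,$$

has order at most 3, and δ(−1) = δ(1).

Put γ(t) = δ(−t) for |t| ≤ 1, and γ(t) = δ(t) otherwise. This curve is continuous and still has order at most 3. Reversing a triple changes its orientation, so the local orientations of γ alternate on the intervals (−2,−1), (−1,1), (1,3) and (3,4).

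Every subdivision into convex curves must therefore cut at −1, 1 and 3. Since γ(−1) = γ(1), it must also cut inside (−1,1). Hence five pieces are necessary.

## 7. Further consequences

### Curves that may contain segments

Say that a curve *switches sides at most k times* if no affine function takes strictly alternating signs at k+2 increasing parameters. Such a curve may have whole arcs inside hyperplanes. For example, it may be a polygonal path that is not in general position.

**Theorem 10.** *Suppose a curve in ℝ^d is not contained in a hyperplane and switches sides at most d+1 times. Then it can be subdivided into at most d+2 curves, each switching sides at most d times. The bound is sharp.*

*Proof.* We use a theorem of Karp [4, Theorem 1.4]. For m ≥ r−1, consider the r-dimensional subspaces of ℝ^N all of whose vectors change sign at most m times, zeros being ignored. Among these, the subspaces with no vanishing Plücker coordinate are dense.

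Put v = (1,γ). Choose finite sets E₁ ⊂ E₂ ⊂ … with dense union in I, such that α,β ∈ E₁ and v(E₁) spans ℝ^r. By Karp's theorem with m = r, the configuration v|E_n is a limit of generic configurations satisfying (A).

By Lemma 7 and Corollary 6, each of these configurations splits into at most r+1 blocks on which no functional alternates on r+1 points. Pass to a subsequence on which the blocks are the same. Alternation is an open condition, so these blocks also work for v|E_n.

Write their endpoints as α = c₀ⁿ ≤ … ≤ c_{r+1}ⁿ = β, allowing repetitions. Pass to a subsequence of n along which all endpoints converge.

Suppose a functional alternated on r+1 points of one limit interval. We could move these points slightly into the interior of that interval and into ⋃E_n. For large n in the subsequence they would lie in one block, a contradiction.

Sharpness follows from Lemma 7(b) and the example with s = r in Section 5. ∎

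### Closed curves

**Corollary 11.** *A continuous closed curve in ℝP^d of order at most d+1 can be subdivided into at most d+1 convex arcs and convex loops.*

*Proof.* Cutting the curve open at any point and lifting it to ℝ^r∖{0} gives a map satisfying (A) and (F). The closed curve has at most r inflections: given r+1 of them, we could cut elsewhere and contradict Proposition 9.

Cut at an inflection if there is one, and anywhere otherwise. The resulting arc has s ≤ r−1 inflections. Proposition 9 then gives at most 1+⌊(2r−1)/2⌋ = r pieces. ∎

### Order-type Ramsey numbers

Let OT_d(n) be the least N such that every sequence of N points in general position in ℝ^d has an n-term *homogeneous* subsequence, meaning one whose (d+1)-tuples all have the same orientation.

Define OT\*_d(n) in the same way, but require both general position and homogeneity for the projections to the first k coordinates, for every k ≤ d. Eliáš, Matoušek, Roldán-Pensado and Safernová [2] proved OT\*_d(n) ≥ twr_d(n−d) for n ≥ d+1, where twr₁(x) = x and twr_{i+1}(x) = 2^{twr_i(x)}.

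The reduction in [1, Section 7] compares the two functions at the cost of a factor exp(O(d²)) in n. The same reduction now costs (d+1)!/2.

**Corollary 12.** *For d ≥ 2 and n ≥ d+1,*

$$\mathrm{OT}_d\Bigl(\tfrac{(d+1)!}{2}(n-1)+1\Bigr)\ \ge\ \mathrm{OT}^*_d(n)\ \ge\ \mathrm{twr}_d(n-d).$$

*Proof.* Suppose the projection of a sequence to ℝ^{k+1} is homogeneous. By Lemma 7, its projection to ℝ^k is a flip k-sequence. That sequence has at most k+2 greedy blocks, by Theorem 3 for k ≥ 2 and by c(1) = 3 from [1] for k = 1.

One block contains at least a fraction 1/(k+2) of the consecutive pairs. Passing to such a block for k = d−1,…,1 divides the number of consecutive pairs by at most 3·4⋯(d+1) = (d+1)!/2. The remaining sequence is homogeneous in every projection. ∎
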